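\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\mgamma}{\widehat{\Gamma}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CU}{\mathcal U}
\newcommand{\FB}{\mathfrak B}
\newcommand{\Fx}{\mathfrak x}
\newcommand{\Fy}{\mathfrak y}

\title{From Hypergraphs to Strings for Groups\\with Restricted Composition Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Neuen (ICALP 2020) proved that isomorphism of hypergraphs with $n$ vertices and $m$ hyperedges, under a permutation group whose composition factors embed into $S_d$, can be tested in time $(n+m)^{\CO((\log d)^c)}$.
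 His proof calls the string isomorphism algorithm of Grohe, Neuen and Schweitzer as a subroutine, and also rebuilds its local certificates machinery for hypergraphs.
 We show that the rebuilding is unnecessary.
 We give a short Turing reduction from hypergraphs to strings that stays within the same class of groups, runs in time $(n+m)^{\CO(\log d)}$, and only produces strings of polynomial length.
 Neuen's theorem follows, with the same constant $c$ as for strings.
\end{abstract}

\section{Introduction}

The best known worst-case bounds for the Graph Isomorphism Problem come from group theory.
Luks's algorithm for graphs of bounded degree \cite{Luks82} and Babai's quasipolynomial algorithm \cite{Babai16} both work by solving the String Isomorphism Problem, which asks for the elements of a given permutation group that carry one string to another.
A central role is played by the class $\mgamma_d$ of finite groups whose composition factors embed into the symmetric group $S_d$.
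For these groups, Grohe, Neuen and Schweitzer \cite{GNS} handle strings of length $n$ in time $n^{\CO((\log d)^c)}$.

In the Hypergraph Isomorphism Problem we are given a group $\Gamma \leq \Sym(\Omega)$ and two hypergraphs on the $n$-element set $\Omega$, each with at most $m$ hyperedges.
The question is whether an element of $\Gamma$ carries the first hypergraph to the second.
A graph is a string of length $n^2$, but the corresponding string for a hypergraph has length $2^n$.
Passing to the incidence graph does not help either, because allowing all permutations of the hyperedges takes us out of $\mgamma_d$.
For $\mgamma_d$-groups, Miller \cite{Miller83} obtained polynomial time for each fixed $d$, and Schweitzer and Wiebking \cite{SW19} obtained the bound $n^{\CO(d)}m^{\CO(1)}$.
Neuen then matched the bound for strings.

\begin{theorem}[Neuen \cite{Neuen}]
 \label{thm:main}
 There is an absolute constant $c$ such that the Hypergraph Isomorphism Problem for $\mgamma_d$-groups has an algorithm with running time $(n+m)^{\CO((\log d)^c)}$.
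\end{theorem}

Neuen's proof uses the algorithm of \cite{GNS} as a subroutine, and in addition redevelops that algorithm for a generalization of hypergraphs.
Babai's Local Certificates Routine relies on disjoint parts of a string being independent, and hyperedges destroy this independence.
To restore it, Neuen repeatedly modifies the instance, renormalizes the group action after each modification, measures progress by a virtual size, and synchronizes the routine over all pairs of test sets.

\paragraph{Results.}
We give a proof of Theorem \ref{thm:main} that needs none of these steps and never looks inside the algorithm for strings.

\begin{theorem}
 \label{thm:reduction}
 With an oracle for the String Isomorphism Problem for $\mgamma_d$-groups, the set of all isomorphisms between two hypergraphs in a given $\mgamma_d$-group can be computed in time $(n+m)^{\CO(\log d)}$.
 All strings passed to the oracle have length $(n+m)^{\CO(1)}$.
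\end{theorem}

The proof has three steps.
First, suppose that all hyperedges have size at most $d$.
Each vertex splits the hyperedges into those that contain it and those that do not, and we recurse on the smaller side of every split.
These sides have size at most $m/2$ and total size at most $dm$, so there are only $m^{\CO(\log d)}$ recursive calls.
The oracle combines their results.

Second, suppose that $\Omega$ is covered by at most $d$ sets, which may overlap and which are permuted by $\Gamma$.
A hyperedge is determined by its intersections with these sets.
So, once the problem is solved on the sets of the cover, the remaining dependencies between them form a hypergraph with hyperedges of size at most $d$, and the first step applies.

Third, we run Luks's recursion with such covers as an additional tool.
The only obstacle to that recursion is an alternating group acting on the $t$-element subsets of a set of $a \leq d$ labels.
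This action has an obvious invariant cover: for each label, take the subsets that contain it.

Apart from standard polynomial-time algorithms for permutation groups, our proof of Theorem \ref{thm:main} uses two results of \cite{GNS}: the algorithm for strings, and a description of the large primitive groups in $\mgamma_d$.
The original proof also depends on both, on the second one through its normalization procedure.

\paragraph{Applications.}
Theorem \ref{thm:reduction} transfers improvements from strings to hypergraphs.
A recent preprint of Hajiaghayi and JafariRaviz \cite[Theorem 1.3]{HJ26} solves the String Isomorphism Problem for $\mgamma_d$-groups in time $n^{\CO(\log d)}$.
With their algorithm as the oracle, the bound in Theorem \ref{thm:main} becomes $(n+m)^{\CO(\log d)}$.
By the polynomial-time reductions in \cite[Sections 5 and 6]{Neuen}, this in turn gives an $n^{\CO(\log h)}$ isomorphism test for graphs without a $K_{3,h}$ minor.
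Nothing else in this paper depends on \cite{HJ26}.

\paragraph{Related Work.}
The closest earlier argument is due to Wiebking \cite[Section 5]{Wiebking20}.
He canonizes hypergraphs under the full symmetric group in time $(n+m)^{\operatorname{polylog} n}$, using Babai's algorithm as a black box.
The idea of covering the hyperedges by subfamilies of at most half the size, which drives our first step, is his.
We add that the cost of this recursion is governed by the size of the hyperedges rather than by $n$, and that it can be carried out within $\mgamma_d$.

The other ingredients also have precursors.
Lemma \ref{la:combine} is a variant of a construction of Grohe, Neuen, Schweitzer and Wiebking \cite{GNSW}, also used in \cite{Wiebking20}, which merges cosets by letting them act independently on an enlarged domain.
For two invariant sets, encoding a hyperedge by its intersections with them goes back to Miller \cite{Miller83} and is used in \cite{Neuen}.
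Our covers follow the subset lattices that are unfolded in \cite{GNS} to normalize a group action.
The main new point is Lemma \ref{la:cover}, which extends Miller's step to $d$ overlapping sets that the group may permute, together with the observation that this extension suffices for all $\mgamma_d$-groups.

\paragraph{Structure of the Paper.}
Section \ref{sec:prelim} fixes notation and states the results we cite.
Section \ref{sec:combine} shows how the oracle combines the results of recursive calls.
The three steps are carried out in Section \ref{sec:hypergraphs}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $d \geq 2$, logarithms have base $2$, and $[k] \coloneqq \{1,\dots,k\}$.
All constants hidden in $\CO(\cdot)$, and the degrees of all polynomials, are independent of $d$.

\subsection{Hypergraphs}

We identify a hypergraph on $\Omega$ with its set of hyperedges $\CE \subseteq 2^\Omega$.
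Its \emph{rank} is the largest size of a hyperedge, and $\deg(\alpha)$ is the number of hyperedges containing $\alpha \in \Omega$.
The \emph{trace} of $\CE$ on $U \subseteq \Omega$ is $\CE[U] \coloneqq \{E \cap U \mid E \in \CE\}$, which may contain the empty set.
Bijections act on the right, and are applied to sets and tuples elementwise.
For a set $K$ of bijections, let $\Iso_K(\CE,\CF) \coloneqq \{\gamma \in K \mid \CE^\gamma = \CF\}$.

An \emph{instance} on $\Omega$ is a triple $(\Gamma,\CE,\CF)$ consisting of a $\mgamma_d$-group $\Gamma \leq \Sym(\Omega)$ and two hypergraphs on $\Omega$.
To \emph{solve} it means to compute $\Iso_\Gamma(\CE,\CF)$.
We write $n \coloneqq |\Omega|$ and $m \coloneqq \max\{|\CE|,|\CF|\}$.

\subsection{Group Theory}

If $\Gamma$ acts on a set $I$, then $\Gamma[I] \leq \Sym(I)$ is the induced group and $\Gamma_i$ is the stabilizer of $i \in I$.
In particular, $\Gamma_U$ is the setwise stabilizer of a set $U$.
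A \emph{coset} is either empty or a set $\Delta\theta$, where $\Delta \leq \Sym(X)$ and $\theta\colon X \to Y$ is a bijection.
It is represented by $\theta$ and generators for $\Delta$.
The isomorphisms contained in a coset again form a coset, and
\begin{equation}
 \label{eq:shift}
 \Iso_{\Delta\theta}(\CE,\CF) = \Iso_\Delta(\CE,\CF^{\theta^{-1}})\,\theta.
\end{equation}
So an algorithm that accepts groups also accepts cosets.

We use the standard algorithms for permutation groups \cite{Seress03} without further mention.
For an explicitly given action, they compute in polynomial time the orbits, point stabilizers, an element mapping one given point to another, and preimages of subgroups and cosets.
They also keep generating sets small, merge cosets whose union is a coset, and find a block system with at least two blocks on which a given nontrivial transitive group acts primitively.
The cosets of a subgroup can be listed in time polynomial in the degree and the index.

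The class $\mgamma_d$ is closed under subgroups, homomorphic images and extensions, and it contains all subgroups of $S_d$ \cite{Luks82}.
Its primitive members are described by the next theorem, in which $\FB \succ \FB'$ means that the partition $\FB'$ strictly refines $\FB$.

\begin{theorem}[{\cite[Theorem 3.13]{GNS}}]
 \label{thm:primitive}
 There is an absolute constant $c_0 \geq 1$ such that every primitive $\mgamma_d$-group $P \leq \Sym(\Phi)$ of degree $b \geq 2$ satisfies one of the following.
 \begin{enumerate}
  \item\label{opt:small} $|P| \leq b^{c_0 \log d}$.
  \item\label{opt:johnson} There are a subgroup $N \leq P$ of index at most $b^{c_0 \log d}$, integers $a \leq d$ and $1 \leq t \leq a/2$, and $N$-invariant partitions
   $\{\Phi\} = \FB_0 \succ \dots \succ \FB_k = \{\{\alpha\} \mid \alpha \in \Phi\}$
   with the following property.
   For all $i \in [k]$ and $B \in \FB_{i-1}$, the classes of $\FB_i$ inside $B$ can be labeled bijectively by the $t$-element subsets of $[a]$ so that $N_B$ acts on these classes as $\Alt([a])$ acts on their labels.
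 \end{enumerate}
 A polynomial-time algorithm finds an option that holds and, for Option \ref{opt:johnson}, computes $N$ and the partitions.
\end{theorem}

The labelings in Option \ref{opt:johnson} can also be computed in polynomial time, by the standard recognition of Johnson groups (\cite{BLS87}; see also \cite[Section 3.2]{Babai16}).

\subsection{String Isomorphism}

A \emph{string} of length $n$ is a map $\Fx$ from an $n$-element set $\Omega$ to a finite alphabet.
Given strings $\Fx,\Fy$ and a group $\Gamma \leq \Sym(\Omega)$, the \emph{String Isomorphism Problem} asks for the coset
\[\Iso_\Gamma(\Fx,\Fy) \coloneqq \{\gamma \in \Gamma \mid \Fx(\alpha) = \Fy(\alpha^\gamma) \text{ for all } \alpha \in \Omega\}.\]
(This is polynomial-time equivalent to the decision version, by marking positions with fresh letters.)

\begin{theorem}[{\cite[Theorem 7.4]{GNS}}]
 \label{thm:strings}
 There is an absolute constant $c \geq 1$ such that $\Iso_\Gamma(\Fx,\Fy)$ can be computed in time $n^{\CO((\log d)^c)}$ whenever $\Gamma \in \mgamma_d$.
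\end{theorem}

Until Corollary \ref{cor:main}, our algorithms have an oracle for this problem for $\mgamma_d$-groups, and we call each use of it a \emph{query}.
Identity \eqref{eq:shift} also holds for strings, so a query may involve a coset of a $\mgamma_d$-group.
A graph on $X$ is a string on $X \times X$.
Hence one query also finds all isomorphisms between two graphs that lie in such a coset.

\section{Combining Isomorphisms of Subhypergraphs}
\label{sec:combine}

We shall twice break a hypergraph into pieces that are permuted by the group, and compare the pieces recursively.
The following lemma then finds the permutations that match all pieces at once.

\begin{lemma}
 \label{la:combine}
 Let $\Gamma \leq \Sym(\Omega)$ be a $\mgamma_d$-group with a given action on a set $I$, and let $\CE_i,\CF_i$, $i \in I$, be hypergraphs on $\Omega$.
 Suppose that for all $i,j \in I$ we are given the coset
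 \[C_{i,j} \coloneqq \{\gamma \in \Gamma \mid i^\gamma = j \text{ and } \CE_i^\gamma = \CF_j\}.\]
 Then the coset
 $C \coloneqq \{\gamma \in \Gamma \mid \CE_i^\gamma = \CF_{i^\gamma} \text{ for all } i \in I\}$
 can be computed in polynomial time with two queries.
\end{lemma}

\begin{proof}
 We first let every piece use its own isomorphism, and then force these isomorphisms to agree.
 Let
 \[K \coloneqq \{\gamma \in \Gamma \mid C_{i,i^\gamma} \neq \emptyset \text{ for all } i \in I\} \supseteq C.\]
 Consider the bipartite graph on two copies of $I$ in which $i$ on the left is joined to $j$ on the right if $C_{i,j} \neq \emptyset$, that is, if $(i,\CE_i)$ and $(j,\CF_j)$ lie in the same $\Gamma$-orbit.
 Since lying in the same orbit is an equivalence relation, a left and a right vertex are adjacent exactly if they are in the same connected component.
 Let $\Fx(i)$ and $\Fy(i)$ be the components of the left and the right copy of $i$.
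 Then $K$ is the preimage of $\Iso_{\Gamma[I]}(\Fx,\Fy)$, so one query computes it.
 If $K = \emptyset$, we are done. Otherwise write $K = \Delta\theta$.

 Let $X_i \coloneqq \{i\} \times \CE_i$, and let $X$ be the disjoint union of $\Omega$ and all the $X_i$.
 Define $Y_i$ and $Y$ in the same way from the $\CF_i$.
 For $\gamma \in K$ and any choice of elements $\gamma_i \in C_{i,i^\gamma}$, $i \in I$, we obtain a bijection $X \to Y$ by
 \begin{equation}
  \label{eq:lift}
  \alpha \mapsto \alpha^\gamma \quad (\alpha \in \Omega), \qquad\qquad (i,E) \mapsto (i^\gamma,E^{\gamma_i}) \quad (i \in I,\ E \in \CE_i).
 \end{equation}
 Let $L$ be the set of all these bijections.
 Let $\Lambda \subseteq \Sym(X)$ be the set given by the same definition when each $\CF_i$ is replaced by $\CE_i$.
 Products and inverses of maps of the form \eqref{eq:lift} again have this form.
 So $\Lambda$ is a group and $L = \Lambda\lambda$ for any $\lambda \in L$.

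 Restriction to $\Omega$ maps $L$ onto $K$, and hence $\Lambda$ onto $\Delta$.
 The kernel is the direct product of the groups $\Theta_i[X_i]$, where $\Theta_i \leq \Gamma$ is the stabilizer of $(i,\CE_i)$.
 Therefore $\Lambda \in \mgamma_d$.
 We know generators for each $\Theta_i$, because $C_{i,i^\theta}$ is a nonempty coset of it.
 Choose $\lambda \in L$ extending $\theta$, and for each generator $\delta$ of $\Delta$ choose $\lambda_\delta \in L$ extending $\delta\theta$.
 The elements $\lambda_\delta\lambda^{-1}$ and the kernel generate $\Lambda$.
 Thus $L$ can be computed in polynomial time.

 Now turn $X$ and $Y$ into graphs by joining each vertex $(i,E)$ to all $\alpha \in E$.
 With a second query we compute the coset $L'$ of all isomorphisms between these graphs that lie in $L$.
 The map \eqref{eq:lift} belongs to $L'$ if and only if $E^\gamma = E^{\gamma_i}$ for all $i \in I$ and $E \in \CE_i$.
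 In that case $\CE_i^\gamma = \CE_i^{\gamma_i} = \CF_{i^\gamma}$ for all $i$, so $\gamma \in C$.
 Conversely, each $\gamma \in C$ gives an element of $L'$ by choosing $\gamma_i \coloneqq \gamma$ for all $i$.
 Hence $C$ is the restriction of $L'$ to $\Omega$.
\end{proof}

\section{Isomorphism for Hypergraphs}
\label{sec:hypergraphs}

\subsection{Hypergraphs of Small Rank}

Our first recursion keeps the domain and halves the number of hyperedges.
It adapts the covering technique of Wiebking \cite{Wiebking20}.

\begin{lemma}
 \label{la:rank}
 An instance $(\Gamma,\CE,\CF)$ in which both hypergraphs have rank at most $d$ can be solved in time $(n+m)^{\CO(\log d)}$ with queries of length $(n+m)^{\CO(1)}$.
\end{lemma}

\begin{proof}
 The instance is trivial unless $|\CE| = |\CF| = m \geq 1$.
 Let $M \coloneqq \{\alpha \in \Omega \mid \deg(\alpha) > m/2\}$, where degrees are taken in $\CE$.
 For $\alpha \in \Omega$, collect the hyperedges that disagree with $M$ at $\alpha$:
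 \[\CE_\alpha \coloneqq \{E \in \CE \mid \alpha \in E \mathbin{\triangle} M\}.\]
 Then $|\CE_\alpha| = \min\{\deg(\alpha),\, m - \deg(\alpha)\}$, and we have
 \begin{equation}
  \label{eq:halving}
  |\CE_\alpha| \leq \frac{m}{2}, \qquad \sum_{\alpha \in \Omega} |\CE_\alpha| \leq dm, \qquad \bigcup_{\alpha \in \Omega} \CE_\alpha = \CE \setminus \{M\}.
 \end{equation}
 Define $M'$ and $\CF_\alpha$ in the same way from $\CF$.
 For every $\gamma \in \Gamma$,
 \begin{equation}
  \label{eq:criterion}
  \CE^\gamma = \CF \quad\Longleftrightarrow\quad M^\gamma = M' \ \text{ and } \ \CE_\alpha^\gamma = \CF_{\alpha^\gamma} \text{ for all } \alpha \in \Omega.
 \end{equation}
 The forward direction is clear.
 Conversely, the right-hand side and \eqref{eq:halving} give $\CE^\gamma \setminus \{M'\} = \CF \setminus \{M'\}$, and then $\CE^\gamma = \CF$ because $|\CE| = |\CF|$.

 We apply Lemma \ref{la:combine} with $I = \Omega$.
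 The coset $C_{\alpha,\beta}$ is empty if $\alpha$ and $\beta$ lie in different orbits.
 Otherwise it equals $\Iso_{\Gamma_\alpha\theta}(\CE_\alpha,\CF_\beta)$, where $\theta \in \Gamma$ maps $\alpha$ to $\beta$.
 This is trivial to compute unless $|\CE_\alpha| = |\CF_\beta| \geq 1$, in which case we make one recursive call, using \eqref{eq:shift}.
 The lemma returns the coset $C$.
 One more query selects the $\gamma \in C$ with $M^\gamma = M'$, and by \eqref{eq:criterion} these form $\Iso_\Gamma(\CE,\CF)$.

 Apart from its recursive calls, each call takes time polynomial in $n+m$.
 Let $q \coloneqq 2 + \log d$.
 We show by induction on $m$ that there are at most $m^{2q}$ calls in total.
 For $m = 1$ all $\CE_\alpha$ are empty, so there is no recursion.
 For $m \geq 2$, \eqref{eq:halving} gives
 \[\sum_{\alpha \in \Omega} |\CE_\alpha|^q \leq dm \cdot (m/2)^{q-1} = m^q/2,\]
 and likewise for $\CF$.
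 As we only recurse when $|\CE_\alpha| = |\CF_\beta|$, the number of calls is at most
 \[1 + \sum_{\alpha,\beta \in \Omega} |\CE_\alpha|^q\,|\CF_\beta|^q \leq 1 + m^{2q}/4 \leq m^{2q}. \qedhere\]
\end{proof}

\subsection{Recursion along Invariant Covers}

Our second recursion shrinks the domain and places no restriction on the rank.
Let $(\Gamma,\CE,\CF)$ be an instance on $\Omega$.
An \emph{invariant $d$-cover} is a family $\CU$ of at most $d$ nonempty proper subsets of $\Omega$ with union $\Omega$ such that $\CU^\gamma = \CU$ for all $\gamma \in \Gamma$.
For each pair $(U,U') \in \CU^2$ whose entries lie in the same $\Gamma$-orbit, choose $\theta \in \Gamma$ with $U^\theta = U'$ and form the \emph{subinstance}
\[\bigl(\Gamma_U[U],\ \CE[U],\ \CF[U']^{\theta^{-1}}\bigr)\]
on $U$.
Its hypergraphs have at most $m$ hyperedges each.
There are at most $d^2$ subinstances, and exactly $|\CU|$ if every member of $\CU$ is itself $\Gamma$-invariant.

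\begin{lemma}
 \label{la:cover}
 Given an invariant $d$-cover $\CU$ and the solutions of its subinstances, the instance $(\Gamma,\CE,\CF)$ can be solved in time $(n+m+d)^{\CO(\log d)}$ with queries of length $(n+m+d)^{\CO(1)}$.
\end{lemma}

\begin{proof}
 We apply Lemma \ref{la:combine} with $I = \CU$ to the traces $\CE[U]$ and $\CF[U]$.
 If $U$ and $U'$ lie in different orbits, then $C_{U,U'} = \emptyset$.
 Otherwise we obtain $C_{U,U'}$ by taking the preimage in $\Gamma_U$ of the solution of the subinstance for $(U,U')$ and multiplying by $\theta$.
 The resulting coset $C$ contains $\Iso_\Gamma(\CE,\CF)$, and each of its elements induces a bijection from
 \[T \coloneqq \{(U,A) \mid U \in \CU,\ A \in \CE[U]\} \quad\text{to}\quad T' \coloneqq \{(U,A) \mid U \in \CU,\ A \in \CF[U]\}.\]
 These bijections form a coset $C^*$ of a $\mgamma_d$-group, and $|T|,|T'| \leq dm$.

 For $E \subseteq \Omega$ let
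 \[E^* \coloneqq \{(U,E \cap U) \mid U \in \CU\}.\]
 Then $\CE^* \coloneqq \{E^* \mid E \in \CE\}$ and $\CF^* \coloneqq \{F^* \mid F \in \CF\}$ are hypergraphs of rank at most $d$ on $T$ and $T'$, respectively.
 The map $E \mapsto E^*$ is injective because $\CU$ covers $\Omega$.
 It satisfies $(E^\gamma)^* = (E^*)^\gamma$ for all $\gamma \in \Gamma$ because $\CU$ is invariant.
 So $\CE^\gamma = \CF$ if and only if $(\CE^*)^\gamma = \CF^*$.
 Hence $\Iso_\Gamma(\CE,\CF)$ is the preimage in $C$ of $\Iso_{C^*}(\CE^*,\CF^*)$, which we compute by \eqref{eq:shift} and Lemma \ref{la:rank}.
\end{proof}

\subsection{The Main Algorithm}

It remains to find covers that lead from $\Omega$ down to single points.
Their choice depends only on the group.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
 Let $(\Gamma,\CE,\CF)$ be an instance on $\Omega$.
 If $n = 1$, we test whether $\CE = \CF$.
 If $\Gamma$ is intransitive, we pick an orbit $U$, solve the two subinstances of the cover $\{U,\Omega \setminus U\}$ recursively, and apply Lemma \ref{la:cover}.

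 Otherwise we compute a block system $\FB$ with $b \geq 2$ blocks such that $P \coloneqq \Gamma[\FB]$ is primitive, and apply Theorem \ref{thm:primitive} to $P$.
 Let $\Delta \leq \Gamma$ be the preimage of the trivial group in Option \ref{opt:small}, and the preimage of $N$ in Option \ref{opt:johnson}.
 In both cases $|\Gamma : \Delta| \leq b^{c_0 \log d}$.
 With $\tau$ ranging over a right transversal of $\Delta$ in $\Gamma$, we have
 \begin{equation}
  \label{eq:branch}
  \Iso_\Gamma(\CE,\CF) = \bigcup_{\tau} \Iso_\Delta(\CE,\CF^{\tau^{-1}})\,\tau.
 \end{equation}
 We reduce each instance on the right by the following claim, and solve the resulting instances recursively.

 \begin{claim}
  \label{claim:blocks}
  Repeated use of Lemma \ref{la:cover} reduces an instance with group $\Delta$ to at most $b^{2\log d}$ instances, each on a single block of $\FB$.
 \end{claim}
 \begin{proof}
  Note that whenever repeated passage to subinstances leads to a domain $W$, the group consists of restrictions of elements of $\Delta_W$.

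  In Option \ref{opt:small} every block is $\Delta$-invariant.
  We split off one block $B$ at a time from the current domain $W$, using the cover $\{B,W \setminus B\}$.
  This results in $b \leq b^{2\log d}$ instances.

  In Option \ref{opt:johnson} we identify a set of blocks with its union, so that $\{\Omega\} = \FB_0 \succ \dots \succ \FB_k = \FB$ are $\Delta$-invariant partitions of $\Omega$.
  Fix $i \in [k]$ and $B \in \FB_{i-1}$.
  For $S \subseteq [a]$ with $|S| \leq t$, let $W_S$ be the union of those classes of $\FB_i$ inside $B$ whose label contains $S$.
  Then $W_\emptyset = B$, and $W_S$ is a single class of $\FB_i$ when $|S| = t$.
  For an instance on $W_S$ with $|S| < t$ we use
  \[\CU_S \coloneqq \{W_{S \cup \{x\}} \mid x \in [a] \setminus S\}.\]
  We check that this is an invariant $d$-cover.
  It has at most $a \leq d$ members, all nonempty.
  They cover $W_S$, since a label containing $S$ has a further element.
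  As $t < a$, each $x \notin S$ is avoided by some label containing $S$.
  So the members are proper subsets of $W_S$, and $S$ is the intersection of the labels occurring in $W_S$.
  Finally, let $\delta \in \Delta$ stabilize $W_S$.
  Then $\delta$ stabilizes the class $B \supseteq W_S$, and so it acts on the labels by a permutation of $[a]$.
  This permutation stabilizes the intersection $S$, and hence $\delta$ permutes $\CU_S$.

  Thus $t$ rounds of covers lead from a class of $\FB_{i-1}$ to classes of $\FB_i$, and $kt$ rounds lead from $\Omega$ to blocks of $\FB$.
  Each round multiplies the number of instances by at most $d^2$.
  Since $b = \binom{a}{t}^k \geq (a/t)^{kt} \geq 2^{kt}$, we end with at most $d^{2kt} \leq d^{2\log b} = b^{2\log d}$ instances.
 \end{proof}

 The algorithm is correct by Lemma \ref{la:cover} and \eqref{eq:branch}.
 For the running time we may assume that the input satisfies $2 \leq d \leq n$, because $\Gamma \in \mgamma_n$.
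 Consider the tree of all instances produced by covers and by \eqref{eq:branch}, including the intermediate ones in Claim \ref{claim:blocks}.
 Its leaves are the instances on one point.

 Let $\kappa \coloneqq (c_0+2)\log d$.
 By induction on $n$, the tree has at most $n^\kappa$ leaves.
 Indeed, the intransitive case gives at most $|U|^\kappa + (n-|U|)^\kappa \leq n^\kappa$ leaves.
 The transitive case makes at most $b^\kappa$ recursive calls on $n/b$ points, and so gives at most $b^\kappa (n/b)^\kappa = n^\kappa$ leaves.
 Every cover shrinks the domain, and every use of \eqref{eq:branch} is followed by a cover.
 So each path from the root has at most $2n$ nodes, and the tree has at most $2n^{\kappa+1}$ nodes.

 Every instance in the tree has at most $n$ points and at most $m$ hyperedges in each hypergraph.
 By Lemma \ref{la:cover} and the bound on $|\Gamma:\Delta|$, the work at each node takes time $(n+m)^{\CO(\log d)}$ and uses queries of length $(n+m)^{\CO(1)}$.
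 Summing over the nodes proves the theorem.
\end{proof}

\begin{corollary}[Theorem \ref{thm:main} restated]
 \label{cor:main}
 Let $c$ be the constant of Theorem \ref{thm:strings}.
 For $\Gamma \in \mgamma_d$, the coset $\Iso_\Gamma(\CE,\CF)$ can be computed without an oracle in time $(n+m)^{\CO((\log d)^c)}$.
\end{corollary}

\begin{proof}
 The algorithm of Theorem \ref{thm:reduction} makes $(n+m)^{\CO(\log d)}$ queries of length $(n+m)^{\CO(1)}$.
 Theorem \ref{thm:strings} answers each of them in time $(n+m)^{\CO((\log d)^c)}$.
\end{proof}

\section{Conclusion}

For $\mgamma_d$-groups, hypergraph isomorphism reduces to isomorphism of strings of polynomial length at a multiplicative cost of $(n+m)^{\CO(\log d)}$.
In particular, Neuen's theorem needs local certificates only inside the existing algorithm for strings.

Neuen \cite{Neuen} asks whether the running time $n^{\CO((\log d)^c)}m^{\CO(1)}$ can be achieved.
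Our reduction does not settle this, since the recursion in Lemma \ref{la:rank} has size $m^{\CO(\log d)}$ and the length of the queries grows with $m$.
A related question is whether hypergraphs reduce to strings within $\mgamma_d$ in polynomial time, with an exponent that does not depend on $d$.

\end{document}
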